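\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\ot{\otimes}
\def\cG{{\cal G}}
\def\cH{{\cal H}}
\def\cI{{\cal I}}
\def\Aut{{\rm Aut}}
\def\C{{\mathbb C}}
\def\E{{\mathbb E}}
\def\Prob{{\mathbb P}}
\def\bG{{\bf G}}
\def\d{{\partial}}
\def\hw{{\widehat w}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Weighted sums of graph invariants\\ and the KP hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chmutov, Kazarian and Lando proved that the sum of an umbral invariant over all graphs
becomes a $\tau$-function of the KP hierarchy once its variables are rescaled.
We determine all weights on graphs for which their theorem remains true.
These include the law of the random graph sampled from an arbitrary graphon.
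Conversely, under the normalization of the original theorem, and under many others, no other exchangeable
random graph has this property, whatever rescalings are allowed.
For normalizations of factorial growth the converse can fail:
certain block models with random block sizes give new $\tau$-functions for graph invariants,
among them the generating function for hypermaps.
\end{abstract}

\section{Introduction}

{\it\bfseries The KP hierarchy.}
A formal power series $F(p_1,p_2,\dots)$ solves the Kadomtsev--Petviashvili (KP) hierarchy if it
satisfies a certain sequence of nonlinear differential equations, beginning with
$$
\frac{\d^2F}{\d p_2^2}=\frac{\d^2F}{\d p_1\d p_3}
-\frac12\Bigl(\frac{\d^2F}{\d p_1^2}\Bigr)^2-\frac1{12}\frac{\d^4F}{\d p_1^4}.
$$
The series $e^F$ is then called a $\tau$-function; Sec.~\ref{sKP} collects the facts we need.
The simplest $\tau$-functions are the linear combinations $1+c_1s_1+c_2s_2+\dots$ of the one-part Schur
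polynomials, which are defined by $\sum_n s_n=\exp\sum_n p_n/n$.

Chmutov, Kazarian and Lando~\cite{CKL} found a $\tau$-function of this kind in graph theory.
They call a graph invariant $I_G(q_1,q_2,\dots)$ {\it umbral\/} if it is a homomorphism of graded Hopf algebras.
Examples are the weighted chromatic polynomial $W_G$, which is a form of Stanley's chromatic
symmetric function, and the Abel polynomial, which counts rooted spanning forests.
Let $i_n$ be $n!$ times the coefficient of $q_n$ in $\sum_G I_G/|\Aut(G)|$, and assume that no $i_n$ vanishes.
Their main theorem is the identity
\begin{equation}\label{eCKL}
\sum_G\frac{I_G}{|\Aut(G)|}=\sum_{n\ge0}2^{\binom n2}s_n
\qquad\text{for}\qquad q_n=\frac{2^{\binom n2}(n-1)!}{i_n}\,p_n .
\end{equation}

Bychkov and Mikhailov~\cite{BM} related this series to a linear hierarchy.
Krasilnikov~\cite{Kr} extended the theorem to framed graphs, where the answer is again a combination of one-part
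Schur polynomials, and reported that it has no analogue for several other Hopf algebras.
The subject is surveyed in~\cite[Sec.~2.4]{KL}, and a KP property of the $\mathfrak{gl}$-weight system averaged over permutations is
stated in~\cite{KKLS}. In~\eqref{eCKL} all labeled graphs have the same weight.
We ask which other weights can be used, and which $\tau$-functions they produce.

\bigskip
{\it\bfseries Random graphs.}
A {\it graphon\/} is a symmetric measurable function $\kappa:[0,1]^2\to[0,1]$. It defines a random graph on the
vertices $1,2,\dots$: take independent uniform points $U_1,U_2,\dots$ and, given these points, join $u$ to $v$ with probability
$\kappa(U_u,U_v)$, independently for all pairs. We say that this graph is {\it sampled from\/} $\kappa$.
It is {\it exchangeable}, that is, its law is invariant under permutations of the vertices.
The laws obtained from graphons are the extreme, or ergodic, ones among all exchangeable laws~\cite{LS,DJ}.

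Identity~\eqref{eCKL} concerns the constant graphon $1/2$. We show that it extends to all graphons;
this step is short, and it isolates the independence on which the proof in~\cite{CKL} rests.
We then prove a converse, so that the KP property becomes a criterion for ergodicity.
The converse needs a growth condition on the normalizing constants, and we show by examples that this condition
cannot be removed. These examples lead beyond the combinations of one-part Schur polynomials.

\bigskip
{\it\bfseries Arbitrary weights.}
Our main theorem gives a necessary and sufficient condition on a complex-valued weight for the theorem of~\cite{CKL}
to hold, with arbitrary constants in place of $2^{\binom n2}$.
It shows that the independence of the resulting $\tau$-function from the invariant, seen in~\eqref{eCKL},
is forced by the KP equations. It also shows that every $\tau$-function whose linear terms are all nonzero arises from some weight.

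\section{Main results}\label{sM}

Graphs are simple, $|G|$ is the number of vertices of $G$, and $[n]=\{1,\dots,n\}$.
A {\it weight\/} is a complex-valued function $w$ on isomorphism classes of finite graphs that equals $1$ on the
graph without vertices. For an umbral invariant $I$ put
$$
\cI^\circ_w=\sum_G\frac{w(G)\,I_G(q_1,q_2,\dots)}{|\Aut(G)|},\qquad i_n=n!\,[q_n]\,\cI^\circ_w .
$$
We call $I$ {\it admissible\/} if $i_n\ne0$ for all $n\ge1$. A {\it rescaling\/} is a substitution $q_n=r_np_n$ with all $r_n\neq0$.

Let $\bG$ be an exchangeable random graph on the vertices $1,2,\dots$, let $\bG_n$ be its restriction to $[n]$, and let
$c_0=1,c_1,c_2,\dots$ be complex numbers. For a graph $G$ on $[n]$ set $w(G)=c_n\Prob(\bG_n=G)$. For this weight,
\begin{equation}\label{eR}
\cI^\circ_w=\sum_{n\ge0}\frac{c_n}{n!}\,\E\, I_{\bG_n}.
\end{equation}

\bigskip
{\it\bfseries Graphons.}

\begin{theorem}\label{tG}
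Let $\bG$ be sampled from a graphon $\kappa$, and let $I$ be an umbral invariant such that the numbers
$k_n=\E\,[q_n]I_{\bG_n}$, $n\ge1$, are nonzero. Then the rescaling $q_n=(n-1)!\,p_n/k_n$ takes the series~\eqref{eR} to the
$\tau$-function $\sum_nc_ns_n$.
\end{theorem}

For $\kappa=1/2$ and $c_n=2^{\binom n2}$ this is~\eqref{eCKL}. The next theorem is the converse.

\begin{theorem}\label{tC}
Let $\bG$ be an exchangeable random graph that has an edge with positive probability.
Suppose that all $c_n$ are nonzero and that the radius of convergence of $\sum_n c_nx^n/n!$ is either $0$ or $\infty$.
Then the following conditions are equivalent:
\begin{itemize}
\item[\rm(a)] for each admissible $I$, some rescaling, which may depend on $I$ in any way, takes the series~\eqref{eR} to a $\tau$-function;
\item[\rm(b)] $\bG$ has the law of the graph sampled from a graphon.
\end{itemize}
\end{theorem}

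The hypothesis on the constants holds for $c_n=Q^{\binom n2}$ with any complex $Q\ne0$. In particular, it holds for $c_n=1$ and for
the constants in~\eqref{eCKL}.

\bigskip
{\it\bfseries Block models.}
Fix an integer $N\ge2$, real numbers $d_1>\dots>d_N>0$, and a graphon $\kappa$ with $\int\kappa>0$.
Let $(\xi_1,\dots,\xi_N)$ be a random vector with positive entries and density proportional to
\begin{equation}\label{eD}
\det(\xi_i^{N-j})\,\det(\xi_i^{d_j-1})\,e^{-\xi_1-\dots-\xi_N},
\end{equation}
and put $\alpha_i=\xi_i/(\xi_1+\dots+\xi_N)$. Given $\alpha$, place the vertices independently into $N$ blocks, with probabilities
$\alpha_1,\dots,\alpha_N$. Sample a graph from $\kappa$ in each block, and draw no edges between blocks.
Denote the resulting exchangeable graph by $\bG^{d,\kappa}$. Set
$$
\theta=d_1+\dots+d_N+\binom N2,\qquad c_n=\theta(\theta+1)\cdots(\theta+n-1),
$$
so that $\sum_n c_nx^n/n!=(1-x)^{-\theta}$ has radius of convergence $1$.

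\begin{theorem}\label{tB}
Let $I$, $k_n$ and the rescaling be as in Theorem~{\rm\ref{tG}}, for the graphon $\kappa$.
This rescaling takes the series~\eqref{eR} for $\bG^{d,\kappa}$ to the $\tau$-function
\begin{equation}\label{eB}
\sum_{\lambda:\ \ell(\lambda)\le N}
\frac{\det\bigl(\Gamma(d_j+\lambda_i+N-i)\bigr)_{i,j=1}^N}{\det\bigl(\Gamma(d_j+N-i)\bigr)_{i,j=1}^N}\;s_\lambda .
\end{equation}
The graph $\bG^{d,\kappa}$ is not sampled from any graphon, and no rescaling takes~\eqref{eB} to a linear combination of
one-part Schur polynomials. If $d_j=M-j+1$ for an integer $M\ge N$, then~\eqref{eB} equals
\begin{equation}\label{eH}
\sum_\lambda\ \prod_{(i,j)\in\lambda}\frac{(N+j-i)(M+j-i)}{{\rm hook}(i,j)}\;s_\lambda .
\end{equation}
\end{theorem}

In the last case the $\xi_i$ are the eigenvalues of a complex Wishart matrix, and~\eqref{eH} is the known $\tau$-function that enumerates
hypermaps~\cite{GJ}. The law of $\alpha$ is then the one attached to a degenerate $z$-measure~\cite{BO}.
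That such averages preserve determinantal identities between Schur polynomials is the theme of~\cite{BOS}.
The contribution of Theorem~\ref{tB} is to obtain these $\tau$-functions from graph invariants.

\bigskip
{\it\bfseries Arbitrary weights.}
Call a weight $w$ {\it nondegenerate\/} if for each $n\ge1$ it is nonzero on some connected graph with $n$ vertices.
This is the condition for admissible invariants to exist. For a graph $H$ put
$$
\hw(H)=\sum_{G\supseteq H}w(G),
$$
where $G$ ranges over the graphs on the vertex set of $H$ that contain all edges of $H$.
Let $\mu(H)$ be the partition formed by the sizes of the connected components of $H$.
For a partition $\mu$ with $m_n$ parts equal to $n$, write $p_\mu=\prod_n p_n^{m_n}$ and $z_\mu=\prod_n n^{m_n}m_n!$.

\begin{theorem}\label{tM}
Let $w$ be a nondegenerate weight and let $\gamma_1,\gamma_2,\dots$ be nonzero numbers. The following conditions are equivalent:
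\begin{itemize}
\item[\rm(a)] for each admissible $I$, the rescaling $q_n=\gamma_n(n-1)!\,p_n/i_n$ takes $\cI^\circ_w$ to a $\tau$-function;
\item[\rm(b)] there are a $\tau$-function $\tau=\sum_\mu\chi_\mu p_\mu/z_\mu$ with $\chi_\emptyset=1$, $\chi_{(n)}=\gamma_n$,
and a function $t$ on connected graphs, such that for all graphs $H$
\begin{equation}\label{eF}
\hw(H)=\chi_{\mu(H)}\prod_{C\text{\rm\ a component of }H}t(C).
\end{equation}
\end{itemize}
If they hold, the rescaled series equals $\tau$ for every admissible $I$.
Moreover, every such $\tau$, together with every $t$ that does not vanish identically on the connected graphs of any one size,
comes from exactly one nondegenerate weight.
\end{theorem}

Identity~\eqref{eCKL} is the case $\chi_\mu=2^{\binom{|\mu|}2}$, $t(C)=2^{-|E(C)|}$.
Theorem~\ref{tM} allows all nondegenerate weights but prescribes the form of the rescaling, as~\cite{CKL} does.
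Theorem~\ref{tC} allows all rescalings but restricts the weights.
We do not obtain a classification in which both are unrestricted.
An extension of Theorem~\ref{tG} to other Hopf algebras is given in Sec.~\ref{sO}.

\section{The Hopf algebra of graphs and weighted sums}\label{sH}

Let $\cG$ be the vector space spanned by graphs, graded by the number of vertices. Disjoint union is its product. Its coproduct is
$\Delta G=\sum G(V_1)\ot G(V_2)$, summed over all ordered splittings $V(G)=V_1\sqcup V_2$, where $G(V_1)$ and $G(V_2)$ are induced subgraphs.
An umbral invariant is a homomorphism of graded Hopf algebras $\cG\to\C[q_1,q_2,\dots]$, where $q_n$ is primitive of degree $n$.
By~\cite[Secs.~3 and 5.1]{CKL}, the umbral invariants are exactly the maps
\begin{equation}\label{eb}
I_G=\sum_{V(G)=\sqcup_a V_a}\ \prod_a b_{G(V_a)}\,q_{|V_a|}.
\end{equation}
Here the sum is over unordered partitions into nonempty sets, and the numbers $b_G=[q_{|G|}]I_G$ are arbitrary for connected $G$ and zero for
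disconnected $G$. Differentiating~\eqref{eb} gives
\begin{equation}\label{ed}
\frac{\d I_G}{\d q_1}=b_\bullet\sum_{v\in V(G)}I_{G-v},
\end{equation}
where $\bullet$ is the graph with one vertex.

We shall use other parameters $\beta_C$, also indexed by connected graphs. They are defined by $b_G=\sum_C\beta_C$, where $C$ ranges over
the connected spanning subgraphs of $G$. This system is unitriangular with respect to the number of edges, so the $\beta_C$ are arbitrary too.
Substitution into~\eqref{eb} gives
\begin{equation}\label{ebeta}
I_G=\sum_{H\subseteq G}\ \prod_{C\text{ a component of }H}\beta_C\,q_{|C|},
\end{equation}
with the sum over all spanning subgraphs. For $W_G$ this is the expansion of Noble and Welsh~\cite{NW}, with $\beta_C=(-1)^{|E(C)|-|C|+1}$.

Take a variable $y_C$ of degree $|C|$ for each isomorphism class of connected graphs.
Let $m_C(H)$ be the number of components of $H$ isomorphic to $C$, and define
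$$
\Phi_w(y)=\sum_H\hw(H)\prod_C\frac{y_C^{m_C(H)}}{m_C(H)!},
$$
the sum being over isomorphism classes.

\begin{lemma}\label{l1}
The series $\cI^\circ_w$ is obtained from $\Phi_w$ by the substitution $y_C=\beta_Cq_{|C|}/|\Aut(C)|$.
\end{lemma}

\begin{proof}
The part of degree $n$ in $\cI^\circ_w$ is $\frac1{n!}\sum w(G)I_G$, summed over the graphs on $[n]$.
Insert~\eqref{ebeta} and sum first over $G\supseteq H$, which produces $\hw(H)$.
Now return to isomorphism classes and use $|\Aut(H)|=\prod_C|\Aut(C)|^{m_C(H)}m_C(H)!$.
\end{proof}

\begin{lemma}\label{l2}
Let $\chi$ be any function on partitions and $t$ any function on connected graphs. Put $L_n(y)=n\sum_{|C|=n}t(C)y_C$.
Then~\eqref{eF} holds for all $H$ if and only if
$$
\Phi_w(y)=\sum_\mu\chi_\mu\frac{p_\mu}{z_\mu}\Bigm|_{p_n=L_n(y)}.
$$
In that case $\cI^\circ_w=\sum_\mu\chi_\mu p_\mu/z_\mu$ for every umbral invariant, where
\begin{equation}\label{ek}
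p_n=\frac{k_nq_n}{(n-1)!},\qquad k_n=n!\sum_{|C|=n}\frac{t(C)\beta_C}{|\Aut(C)|},
\end{equation}
and $i_n=\chi_{(n)}k_n$.
\end{lemma}

\begin{proof}
By the multinomial theorem,
$$
\frac{p_\mu}{z_\mu}\Bigm|_{p_n=L_n(y)}=\prod_n\frac{(L_n(y)/n)^{m_n}}{m_n!}
=\sum_{H:\ \mu(H)=\mu}\ \prod_C\frac{(t(C)y_C)^{m_C(H)}}{m_C(H)!}.
$$
Different classes $H$ give different monomials, which proves the equivalence. The rest follows from Lemma~\ref{l1}.
\end{proof}

\begin{example}\label{exC}
Draw chords of a circle with independent uniform endpoints, and join two chords when they cross.
This graph is sampled from a graphon (identify the space of chords with $[0,1]$ as a probability space).
Two chords cross with probability $1/3$. Three chords give $0,1,2,3$ crossings with probabilities
$\frac5{15},\frac6{15},\frac3{15},\frac1{15}$. Hence
$$
\E W_{\bG_1}=q_1,\qquad \E W_{\bG_2}=q_1^2+\tfrac13q_2,\qquad \E W_{\bG_3}=q_1^3+q_1q_2+\tfrac13q_3 .
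$$
The rescaling $q_1=p_1$, $q_2=3p_2$, $q_3=6p_3$ of Theorem~\ref{tG} turns these into
$s_1$, $2s_2=p_1^2+p_2$ and $6s_3=p_1^3+3p_1p_2+2p_3$.
\end{example}

\begin{example}
Take $N=M=2$ in Theorem~\ref{tB}. There are two blocks, the proportion $\alpha_1$ has density $3(2\alpha_1-1)^2$ on $[0,1]$, and $c_n=(n+3)!/6$.
The coefficients $a_\lambda$ of $s_\lambda$ in~\eqref{eH} include
$$
a_1=4,\qquad a_2=18,\qquad a_{11}=2,\qquad a_{21}=12,\qquad a_{22}=12 .
$$
They satisfy the first Pl\"ucker relation $a_{22}=a_{21}a_1-a_2a_{11}$, and none of its terms vanishes.
\end{example}

\begin{example}
Let $w$ be $1$ on triangle-free graphs and $0$ on the others. If $C$ is the $4$-cycle or the star with three edges, then $\hw(C)=1$,
and $\hw(C\sqcup\bullet)$ is the number of independent sets of $C$, which is $7$ or $9$, respectively.
Under~\eqref{eF} the ratio $\hw(C\sqcup\bullet)/\hw(C)$ would depend only on $|C|$.
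So condition (a) of Theorem~\ref{tM} fails for triangle-free graphs, for every choice of the $\gamma_n$.
\end{example}

\section{Background on the KP hierarchy}\label{sKP}

All $\tau$-functions are normalized by $\tau(0)=1$. We use Sato's description, with the conventions of~\cite[Sec.~4]{CKL}.
Take Laurent series $\varphi_i=z^{-i}+(\text{higher powers of }z)$, $i\ge1$. Expand $\varphi_1\wedge\varphi_2\wedge\cdots$ in the vectors
$z^{\lambda_1-1}\wedge z^{\lambda_2-2}\wedge\cdots$, and replace each such vector by the Schur polynomial $s_\lambda$.
The series obtained in this way are the $\tau$-functions. We need two standard families.

\begin{proposition}\label{pP}
{\rm(i)} Let $B_{j,l}$, $1\le j\le N$, $l\ge0$, be numbers with $\det(B_{j,N-i})\ne0$. Then
$$
\sum_{\ell(\lambda)\le N}\frac{\det(B_{j,\lambda_i+N-i})}{\det(B_{j,N-i})}\,s_\lambda
$$
is a $\tau$-function. In particular {\rm(}$N=1${\rm)}, so is every series $\sum_n c_ns_n$ with $c_0=1$.

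{\rm(ii)} If $c_0=1$ and all $c_n\ne0$, then $\sum_nc_ns_{1^n}$ is a $\tau$-function.
\end{proposition}

\begin{proof}
For (i), take the plane spanned by the $N$ series $\sum_lB_{j,l}z^{l-N}$ and by $z^{-N-1},z^{-N-2},\dots$.
The nonzero minor allows one to bring its basis to the required form.
For (ii), take $\varphi_i=z^{-i}+(c_i/c_{i-1})z^{-i+1}$.
\end{proof}

Write $\d_n=\d/\d p_n$, and define operators $D_n$ by $\sum_nD_nz^n=\exp\sum_nz^n\d_n$.
Thus $D_n$ is $\d_n$ plus a polynomial in $\d_1,\dots,\d_{n-1}$.
The following facts are taken from Natanzon and Zabrodin~\cite{NZ}, with $\hbar=1$ and $t_n=p_n/n$.
Part (i) is a coefficient of the logarithm of the differential Fay identity in their Sec.~3.1, part (ii) is in their Sec.~3.2,
and part (iii) is their Theorem~2.1, which goes back to~\cite{ALTZ}.

\begin{proposition}\label{pNZ}
Let $\tau=e^F$ be a $\tau$-function.

{\rm(i)} For $n\ge3$,
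\begin{equation}\label{eFay}
D_2D_{n-1}F=D_n\d_1F-\frac12\sum_{j=1}^{n-2}(D_j\d_1F)(D_{n-1-j}\d_1F).
\end{equation}

{\rm(ii)} The series $(\d_jF)(x,0,0,\dots)$, $j\ge1$, determine $F$.

{\rm(iii)} Write $\tau(x+p_1,p_2,\dots)=\sum_\lambda a_\lambda(x)s_\lambda(p)$. Let $a_0=a_\emptyset$, $a_r=a_{(r)}$ for $r>0$, and $a_r=0$ for $r<0$.
Then, for $\lambda$ with $\ell$ parts,
\begin{equation}\label{eJT}
a_\lambda=a_0^{1-\ell}\det\Bigl(\sum_{l=0}^{j-1}(-1)^l\binom{j-1}l\,\frac{d^l}{dx^l}\,a_{\lambda_i-i+j-l}\Bigr)_{i,j=1}^{\ell}.
\end{equation}
In particular, the series $a_0,a_1,a_2,\dots$ determine $\tau$.
\end{proposition}

\begin{lemma}\label{lU}
Let $n\ge3$. Two $\tau$-functions that agree on the hyperplane $p_n=0$ and have the same coefficient of $p_n$ are equal.
\end{lemma}

\begin{proof}
Their logarithms $F,F'$ agree for $p_n=0$. Hence $\d_jF=\d_jF'$ on the $p_1$-axis for all $j\ne n$.
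Equation~\eqref{eFay} expresses $\d_1\d_nF$ through derivatives of $F$ with respect to $p_1,\dots,p_{n-1}$ only.
So $\d_1\d_nF=\d_1\d_nF'$ on the axis. Since $\d_nF(0)=\d_nF'(0)$, the series $\d_nF$ and $\d_nF'$ also agree on the axis,
and Proposition~\ref{pNZ}(ii) applies.
\end{proof}

\section{Proofs of the theorems}

\subsection{Proof of Theorem~\ref{tM}}

Assume (b). By Lemma~\ref{l2} we have $i_n=\gamma_nk_n$. For admissible $I$ the rescaling in (a) is therefore inverse to~\eqref{ek},
and it takes $\cI^\circ_w$ to $\tau$. This proves (a), and shows that the result does not depend on $I$.

Assume (a). Put $t(C)=\hw(C)/\gamma_{|C|}$ for connected $C$, and define $L_n$ as in Lemma~\ref{l2}.
The form $L_n$ is not zero. Indeed, among the connected graphs with $n$ vertices and nonzero weight,
one with the largest number of edges has $\hw(C)=w(C)\ne0$.
Let $A_n$ be the affine hyperplane $L_n=1$ in the space with coordinates $y_C$, $|C|=n$.
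For a sequence $e=(e_1,e_2,\dots)$ with $e_n\in A_n$, define
$$
\tau^e(p)=\Phi_w(p_1e_1,p_2e_2,\dots).
$$
The coefficient of $p_n$ in $\tau^e$ is $\gamma_nL_n(e_n)/n=\gamma_n/n$.

Consider the umbral invariant with $\beta_C=|\Aut(C)|\,(e_{|C|})_C$.
By Lemma~\ref{l1} its series $\cI^\circ_w$ is $\tau^e(q)$, so that $i_n=(n-1)!\,\gamma_n$.
This invariant is admissible, and its rescaling is $q_n=p_n$. Thus every $\tau^e$ is a $\tau$-function.

We claim that $\tau^e$ does not depend on $e$.
There is only one connected graph with one vertex and only one with two, so $A_1$ and $A_2$ are single points.
Suppose that $e$ and $e'$ differ only in one position $n\ge3$. Then $\tau^e$ and $\tau^{e'}$ agree for $p_n=0$ and have the same coefficient of $p_n$.
By Lemma~\ref{lU} they are equal. Each coefficient of $\tau^e$ depends on finitely many of the $e_n$, and the claim follows.

Denote the common value by $\tau=\sum_\mu\chi_\mu p_\mu/z_\mu$; then $\chi_{(n)}=\gamma_n$.
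Any point $y$ at which all $L_n(y)$ are nonzero has the form $(L_1(y)e_1,L_2(y)e_2,\dots)$ with $e_n\in A_n$.
Hence the homogeneous parts of $\Phi_w(y)$ and of $\tau(L_1(y),L_2(y),\dots)$ agree at all such points.
These parts are polynomials in finitely many variables, so they agree identically. Lemma~\ref{l2} now gives~\eqref{eF}, which proves (b).

Finally, given $\tau$ and $t$, define $\hw$ by~\eqref{eF}. By inclusion--exclusion, the only weight with this $\hw$ is
$$
w(G)=\sum_{H\supseteq G}(-1)^{|E(H)|-|E(G)|}\,\hw(H).
$$
It is nondegenerate: if $w$ vanished on all connected graphs with $n$ vertices, then so would $\hw=\gamma_nt$. \qed

\subsection{Proof of Theorem~\ref{tG}}

For an exchangeable graph $\bG$ and a graph $H$ on $[n]$, write $P(H)=\Prob(H\subseteq\bG_n)$. The weight in~\eqref{eR} has
\begin{equation}\label{eP}
\hw(H)=c_nP(H).
\end{equation}
If $\bG$ is sampled from $\kappa$, write $P_\kappa$ for $P$. In this case the subgraphs induced on disjoint sets of vertices are independent,
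so $P_\kappa(H)$ is the product of $P_\kappa(C)$ over the components of $H$.
Thus~\eqref{eF} holds with $\chi_\mu=c_{|\mu|}$ and $t=P_\kappa$.

The number $k_n$ in~\eqref{ek} is the sum of $P_\kappa(C)\beta_C$ over the connected graphs on $[n]$. This sum equals $\E\,b_{\bG_n}$, which is the number $k_n$ of the theorem.
Since $\sum_{|\mu|=n}p_\mu/z_\mu=s_n$, Lemma~\ref{l2} gives the series $\sum_nc_ns_n$. It is a $\tau$-function by Proposition~\ref{pP}. \qed

\subsection{Proof of Theorem~\ref{tC}}

The main step is a statement about $\tau$-functions alone.

\begin{proposition}\label{pR}
Let $Z_0=1,Z_1,Z_2,\dots$ be polynomials in $p_1,p_2,\dots$ such that $Z_n$ is homogeneous of degree $n$ and $\d_1Z_n=Z_{n-1}$.
Let $c_0=1$ and all $c_n\ne0$, and suppose that $f(x)=\sum_nc_nx^n/n!$ has radius of convergence $0$ or $\infty$.
If $\tau=\sum_nc_nZ_n$ is a $\tau$-function, then $\sum_nZ_n$ is the exponential of a linear form in $p_1,p_2,\dots$.
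\end{proposition}

\begin{proof}
Write $Z_n=\sum_{|\lambda|=n}\zeta_\lambda s_\lambda$. Let $h_r$ be the coefficient of $s_r$ in $Z_r$, so that $h_0=h_1=1$, and put $h_r=0$ for $r<0$.
The relations $\d_1Z_n=Z_{n-1}$ give
$$
\tau(x+p_1,p_2,\dots)=e^{x\d_1}\tau=\sum_nf^{(n)}(x)Z_n(p).
$$
In the notation of Proposition~\ref{pNZ}(iii), therefore, $a_\lambda=\zeta_\lambda f^{(|\lambda|)}$ and $a_r=h_rf^{(r)}$.
Put $u_r=f^{(r)}/f$ for $r\ge0$ and $u_r=0$ for $r<0$. Then~\eqref{eJT} becomes
\begin{equation}\label{eu}
\zeta_\lambda u_{|\lambda|}=\det\bigl(\eta_{ij}\,u_{\lambda_i-i+j}\bigr),\qquad
\eta_{ij}=\sum_{l=0}^{j-1}(-1)^l\binom{j-1}l h_{\lambda_i-i+j-l}.
\end{equation}

{\it Radius $0$.} For $\lambda=(r,2)$ with $r\ge2$, identity~\eqref{eu} reads
\begin{equation}\label{eODE}
\zeta_{(r,2)}\,ff^{(r+2)}+(h_{r+1}-h_r)\,f'f^{(r+1)}+h_r(1-h_2)\,f''f^{(r)}=0 .
\end{equation}
Suppose that the first or the second coefficient is nonzero. Since $f(0)\ne0$ and $f'(0)\ne0$, we can solve~\eqref{eODE} for the highest derivative that occurs in it.
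The right-hand side of the resulting equation is a function of the lower derivatives, holomorphic near their initial values.
A formal solution of such an equation converges, by Cauchy's theorem, contrary to the assumption on $f$.
So the first two coefficients vanish. The third vanishes as well, because $f''f^{(r)}\ne0$.

We conclude that $h_2=h_3=\cdots$ and $h_2(1-h_2)=0$.
If $h_2=1$, then $\tau$ has the same series $a_r(x)$ as $\sum_nc_ns_n$. If $h_2=0$, it has the same series $a_r(x)$ as $\sum_nc_ns_{1^n}$.
Both are $\tau$-functions by Proposition~\ref{pP}, so $\tau$ equals one of them by Proposition~\ref{pNZ}(iii).
As all $c_n\ne0$, either $Z_n=s_n$ for all $n$, or $Z_n=s_{1^n}$ for all $n$.
Accordingly, $\sum_nZ_n$ is $\exp\sum_np_n/n$ or $\exp\sum_n(-1)^{n-1}p_n/n$.

{\it Radius $\infty$.} Now $f$ is entire, and it is not a polynomial. We use the Wiman--Valiron theorem~\cite{Ha}.
Let $\nu(R)$ be the central index of $f$, and let $x_R$ be a point at which $|f|$ attains its maximum on the circle $|x|=R$.
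The theorem states that, for each fixed $r$,
$$
\frac{f^{(r)}(x_R)}{f(x_R)}=\Bigl(\frac{\nu(R)}{x_R}\Bigr)^r(1+o(1))
$$
as $R\to\infty$ outside a set of finite logarithmic measure.

Fix $\lambda$. Only finitely many $u_r$ occur in~\eqref{eu}, and in every nonzero term their indices add up to $|\lambda|$.
Evaluate~\eqref{eu} at $x_R$, divide by $(\nu(R)/x_R)^{|\lambda|}$, and pass to the limit.
Since $\eta_{ij}=0$ when $\lambda_i-i+j<0$, this gives $\zeta_\lambda=\det(\eta_{ij})$.
The matrix $(\eta_{ij})$ is obtained from $(h_{\lambda_i-i+j})$ by adding to each column a combination of the preceding ones. Hence
$$
\zeta_\lambda=\det(h_{\lambda_i-i+j}).
$$
Choose numbers $p'_1,p'_2,\dots$ with $s_r(p')=h_r$ for all $r$; these equations are triangular.
The Jacobi--Trudi formula gives $\zeta_\lambda=s_\lambda(p')$, and the Cauchy identity gives $\sum_nZ_n=\exp\sum_np'_np_n/n$.
\end{proof}

We turn to the theorem. Condition (b) implies (a) by Theorem~\ref{tG}, since $i_n=c_nk_n$.

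Assume (a). Let $I$ be admissible and let $q_n=r_np_n$ be a rescaling as in (a).
The number $\rho=b_\bullet r_1$ is nonzero, because $i_1=c_1b_\bullet$. Put
$$
Z_n=\frac1{\rho^nn!}\,\E\,I_{\bG_n}(r_1p_1,r_2p_2,\dots).
$$
Deleting any given vertex from $\bG_n$ leaves a graph distributed as $\bG_{n-1}$. By~\eqref{ed}, therefore, $\d_1Z_n=Z_{n-1}$.
The series $\sum_nc_n\rho^nZ_n$ is a $\tau$-function, and replacing $c_n$ by $c_n\rho^n$ preserves the hypothesis on the radius of convergence.
Apply Proposition~\ref{pR} and undo the scalings. We find that $\sum_n\E I_{\bG_n}/n!$ is the exponential of a linear form in the $q_n$,
which must be its own linear part. By Lemma~\ref{l1}, applied with all $c_n$ replaced by $1$, this means that
\begin{equation}\label{eE}
\sum_HP(H)\prod_C\frac{y_C^{m_C(H)}}{m_C(H)!}=\exp\sum_CP(C)y_C
\end{equation}
after the substitution $y_C=\beta_Cq_{|C|}/|\Aut(C)|$.

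Admissibility says that, for each $n$, the linear form $\sum_{|C|=n}P(C)\beta_C/|\Aut(C)|$ does not vanish at $\beta$.
None of these forms is identically zero. Indeed, the indicators of the edges $12,13,14,\dots$ form an exchangeable sequence.
By de Finetti's theorem and Jensen's inequality, the star with $n$ vertices has $P\ge P(K_2)^{n-1}>0$.
So each homogeneous part of~\eqref{eE} holds on a dense set of values of its variables, and hence identically.

Comparing coefficients, we see that $P(H)$ is the product of $P(C)$ over the components of $H$.
By inclusion--exclusion, the subgraphs of $\bG$ induced on two disjoint finite sets are then independent.
An exchangeable random graph with this property has the law of the graph sampled from a graphon,
by a theorem of Lov\'asz and Szegedy~\cite[Theorem~2.7]{LS}; see also~\cite[Secs.~5 and 6]{DJ}. \qed

\subsection{Proof of Theorem~\ref{tB}}

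The two determinants in~\eqref{eD} are generalized Vandermonde determinants with decreasing exponents.
Both have the sign of $\prod_{i<j}(\xi_i-\xi_j)$, so~\eqref{eD} is positive almost everywhere. It is integrable because $d_N>0$.
The product of the determinants is homogeneous of degree $\theta-N$.
Therefore $S=\xi_1+\dots+\xi_N$ is independent of $\alpha$ and has density $S^{\theta-1}e^{-S}/\Gamma(\theta)$. In particular, $\E S^n=c_n$.

A connected graph can be contained in $\bG^{d,\kappa}$ only if all its vertices lie in one block.
Given $\alpha$, such events are independent for disjoint sets of vertices. Hence
$$
P(H)=\E\bigl[p_{\mu(H)}(\alpha)\bigr]\prod_{C\text{ a component of }H}P_\kappa(C),
$$
where $p_n(\alpha)=\sum_i\alpha_i^n$. By~\eqref{eP}, condition~\eqref{eF} holds with $t=P_\kappa$ and
$$
\chi_\mu=\E S^{|\mu|}\cdot\E\,p_\mu(\alpha)=\E\,p_\mu(\xi).
$$
By Lemma~\ref{l2} and the Cauchy identity, the rescaled series is
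$$
\sum_\mu\E\,p_\mu(\xi)\,\frac{p_\mu}{z_\mu}=\sum_\lambda\E\,s_\lambda(\xi)\;s_\lambda(p).
$$
Here $s_\lambda(\xi)$ is the Schur function of $\xi_1,\dots,\xi_N$. It vanishes if $\ell(\lambda)>N$.
Otherwise it equals $\det(\xi_i^{l_j})/\det(\xi_i^{N-j})$, where $l_j=\lambda_j+N-j$. Expanding both determinants and integrating term by term, we get
$$
\int\det(\xi_i^{l_j})\det(\xi_i^{d_j-1})\,e^{-S}\,d\xi=N!\,\det\bigl(\Gamma(d_j+l_i)\bigr).
$$
Dividing by the same integral for $\lambda=\emptyset$, which is positive, gives~\eqref{eB}.
This is a $\tau$-function by Proposition~\ref{pP}(i), with $B_{j,l}=\Gamma(d_j+l)$.

The variance $\sigma^2$ of $p_2(\alpha)$ is positive, since $N\ge2$ and $\alpha$ has a density on the simplex. Hence
$$
P(K_2\sqcup K_2)-P(K_2)^2=\sigma^2P_\kappa(K_2)^2>0,
$$
and $\bG^{d,\kappa}$ is not sampled from a graphon.
Next, in a combination of one-part Schur polynomials $\chi_\mu$ depends only on $|\mu|$, so that
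$\chi_{22}\chi_{11}^2=\chi_{1111}\chi_2^2$. Rescalings preserve this relation.
For~\eqref{eB}, the difference of its two sides is $c_4c_2^2\sigma^2\ne0$.

Finally, let $d_j=M-j+1$. Then $\Gamma(d_j+l)$ is $\Gamma(M-N+1+l)$ times a monic polynomial in $l$ of degree $N-j$. Therefore
$$
\det\bigl(\Gamma(d_j+l_i)\bigr)=\prod_i\Gamma(M-i+1+\lambda_i)\prod_{i<j}(l_i-l_j).
$$
Divide by the value for $\lambda=\emptyset$. The first product gives $\prod_{(i,j)\in\lambda}(M+j-i)$.
The second gives $\prod_{(i,j)\in\lambda}(N+j-i)/{\rm hook}(i,j)$, by the Weyl dimension formula and the hook-content formula.
This proves~\eqref{eH}. \qed

\subsection{Extension to other Hopf algebras}\label{sO}

Theorem~\ref{tG} can also be derived from a classical property of divided powers, which holds in any graded Hopf algebra $\cH$.
Let $g_0=1$ and $g_n\in\cH_n$ satisfy $\Delta g_n=\sum_jg_j\ot g_{n-j}$, and let $I:\cH\to\C[q_1,q_2,\dots]$ be a homomorphism of graded Hopf algebras.
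The series $\Psi=\sum_nI(g_n)$ satisfies $\Psi(q+q')=\Psi(q)\Psi(q')$. Hence $\Psi=\exp\sum_nk_nq_n/n!$ for some numbers $k_n$.
If these are nonzero, the rescaling $q_n=(n-1)!\,p_n/k_n$ takes $I(g_n)$ to $s_n$.

Suppose that the coproduct of $\cH$ splits a combinatorial structure into two complementary restrictions.
Let $X_n$ be random structures on $[n]$ whose restrictions to any $j$-element set and to its complement are independent and distributed as $X_j$ and $X_{n-j}$.
Then $g_n=\E X_n/n!$ satisfies the condition above. Uniformly random framed graphs have this property, which recovers Krasilnikov's theorem on framed graphs~\cite{Kr}.

The random chords of Example~\ref{exC} have it too, in the Hopf algebra of chord diagrams modulo the $4$-term relations.
Let $\Aut(D)$ be the group of rotations of the $2n$ endpoints that preserve a diagram $D$ with $n$ chords.
The probability of $D$ is $2n/\bigl((2n-1)!!\,|\Aut(D)|\bigr)$. So, whenever all $k_n\neq0$, the rescaling gives
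$$
\sum_D\frac{I_D}{|\Aut(D)|}=1+\sum_{n\ge1}\frac{(2n-1)!}{2^n}\,s_n,
$$
which is a $\tau$-function. The sum is over all chord diagrams, not over a basis of the quotient.
A negative result for chord diagrams is reported in~\cite{Kr}. We have not been able to compare its normalization with ours,
and our assertion concerns only the weights just specified.

\begin{thebibliography}{99}

\bibitem{ALTZ} A.~Alexandrov, S.~Leurent, Z.~Tsuboi, A.~Zabrodin,
{\it The master $T$-operator for the Gaudin model and the KP hierarchy}, Nuclear Phys. B 883 (2014), 173--223.

\bibitem{BO} A.~Borodin, G.~Olshanski,
{\it $Z$-measures on partitions, Robinson--Schensted--Knuth correspondence, and $\beta=2$ random matrix ensembles}, arXiv:math/9905189.

\bibitem{BOS} A.~Borodin, G.~Olshanski, E.~Strahov,
{\it Giambelli compatible point processes}, Adv. in Appl. Math. 37 (2006), 209--248.

\bibitem{BM} B.~Bychkov, A.~Mikhailov,
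{\it Polynomial graph invariants and linear hierarchies}, Russian Math. Surveys 74 (2019), 366--368.

\bibitem{CKL} S.~Chmutov, M.~Kazarian, S.~Lando,
{\it Polynomial graph invariants and the KP hierarchy}, Selecta Math. (N.S.) 26 (2020); arXiv:1803.09800.

\bibitem{DJ} P.~Diaconis, S.~Janson,
{\it Graph limits and exchangeable random graphs}, Rend. Mat. Appl. 28 (2008), 33--61; arXiv:0712.2749.

\bibitem{GJ} I.~P.~Goulden, D.~M.~Jackson,
{\it The KP hierarchy, branched covers, and triangulations}, Adv. Math. 219 (2008), 932--951.

\bibitem{Ha} W.~K.~Hayman,
{\it The local growth of power series: a survey of the Wiman--Valiron method}, Canad. Math. Bull. 17 (1974), 317--358.

\bibitem{KKLS} M.~Kazarian, E.~Krasilnikov, S.~Lando, M.~Shapiro,
{\it Generalized chord diagrams and weight systems}, arXiv:2505.24491.

\bibitem{KL} M.~Kazarian, S.~Lando,
{\it Weight systems and invariants of graphs and embedded graphs}, Russian Math. Surveys 77 (2022), 893--942.

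\bibitem{Kr} E.~Krasilnikov,
{\it Invariants of framed graphs and the Kadomtsev--Petviashvili hierarchy}, Funct. Anal. Appl. 53 (2019), no.~4.

\bibitem{LS} L.~Lov\'asz, B.~Szegedy,
{\it Limits of dense graph sequences}, J. Combin. Theory Ser. B 96 (2006), 933--957.

\bibitem{NZ} S.~Natanzon, A.~Zabrodin,
{\it Formal solutions to the KP hierarchy}, J. Phys. A 49 (2016), 145206; arXiv:1509.04472.

\bibitem{NW} S.~Noble, D.~Welsh,
{\it A weighted graph polynomial from chromatic invariants of knots}, Ann. Inst. Fourier 49 (1999), 1057--1087.

\end{thebibliography}

\end{document}
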